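\documentclass[a4paper,twocolumn,nofootinbib,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Msun}{M_{\odot}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Bounds on the escaping mass and terminal velocities of ejecta from
eccentric binary neutron-star mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of eccentric binary neutron-star mergers report up to
$\sim0.1\,\Msun$ of dynamical ejecta, far more than in quasi-circular
mergers. Such masses are obtained by labelling fluid elements as unbound a
few hundred kilometres from the remnant, although pressure, shocks and
nuclear heating can still change their fate. We replace this labelling with
inequalities. For matter with non-negative pressure in a Schwarzschild
exterior, we construct a family of currents with non-positive divergence.
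They give a lower bound on the escaping mass and two-sided bounds on the
mass above a given terminal speed, without any symmetry of the flow and
without a specific equation of state. One version of the lower bound
involves only fluxes through the detector. For a single burst we obtain a
closed formula, which is optimal if nothing overtakes the ejecta. We also
show that the error of the ballistic estimate is at most of the order of the
cube root of the non-ballistic energy, that this exponent is optimal, and
that the geodesic and Bernoulli criteria do not in general bracket the true
mass. In a single-shell idealisation of the most massive published outflow
that we consider, about $10^{-2}\,\Msun$ must escape even if
$10\,{\rm MeV}$ per baryon is spent in the least favourable way.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Since the observation of GW170817 \cite{Abbott}, the mass and speed of the
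matter expelled by merging neutron stars have become the main link between
numerical relativity and electromagnetic observations. They set the
brightness and duration of the kilonova, as well as the total amount of
r-process elements that a merger releases.

Binaries formed by dynamical capture stand out in this respect, because they
can shed matter at each close passage
\cite{Gold,East,Radice,Chaurasia,Neuweiler}. Papenfort, Gold and Rezzolla
\cite{Papenfort} evolved 19 such systems and found ejecta masses of
$(0.6-8)\times10^{-2}\,\Msun$, mean speeds of $0.21-0.26$ and tails reaching
$\sim0.75$ (we use $G=c=1$). The corresponding quasi-circular binaries eject
less than $10^{-3}\,\Msun$ \cite{Bovard}.

These figures refer to a detector sphere of radius $\approx300\,{\rm km}$.
A fluid element crossing it is counted as ejected if $u_t\le-1$ (the
geodesic criterion). The authors of Ref.~\cite{Papenfort} regard the result
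as a lower estimate, and identify the choice of criterion as the main
uncertainty in their masses. The common alternative, $hu_t\le-1$ with $h$
the specific enthalpy (the Bernoulli criterion) \cite{Kastaun}, gives
quasi-circular masses larger by factors of $1.5-4$ \cite{Bovard}.

Later work has refined both prescriptions \cite{Fujibayashi,Foucart21}. The
closest to our aim is that of Foucart et al.\ \cite{Foucart21}, whose
criterion includes r-process heating, neutrino losses and the time available
for heating. They also found that local criteria miss the exchange of
momentum between fluid elements, so that the velocity distribution has to be
computed by evolving the outflow. Such evolutions now extend to seconds and
beyond \cite{Rosswog,Longo}, but each holds for one set of data and one
model of the microphysics. In practice the geodesic and Bernoulli masses are
still read as typical lower and upper values \cite{Foucart24}. The neglect
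of interactions is especially questionable for eccentric binaries, where
each burst is launched into the debris of the previous one.

In this paper we prove bounds that hold whatever these interactions are. We
bound from below the mass that reaches infinity, and from both sides the
mass that ends up faster than a given speed. The input consists of surface
integrals that can be recorded in existing codes. To our knowledge, these
are the first such bounds for merger ejecta. Our work is analytical and
treats the ejecta as a test fluid in the field of the remnant.

Our method draws on the relative-energy technique of Dafermos and DiPerna
\cite{Dafermos,DiPerna}, on the radial multipliers of Morawetz
\cite{Morawetz}, and on the use of outward momentum for compressible flows
by Sideris \cite{Sideris}. The passage from an energy to a mass follows the
pattern of the Chebyshev and Cantelli inequalities. The new ingredient is a
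multiplier that combines the Killing vector with an expanding family of
geodesics, in such a way that the sign condition it must satisfy is
preserved by the tidal field.

Section~\ref{sec:methods} states our assumptions and constructs this
multiplier. Section~\ref{sec:results} derives the bounds and applies them to
eccentric binaries, and Sec.~\ref{sec:conclusions} discusses their scope.
The examples showing optimality are collected in
Appendix~\ref{sec:appendix}.

\section{Methods}
\label{sec:methods}

\subsection{General-relativistic hydrodynamics}

Outside the detector radius $r_d>3M$ we take the Schwarzschild metric
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2\,,\qquad f:=1-2M/r\,,
\end{equation}
with Killing vector $K=\partial_t$, and we write $f_d:=f(r_d)$. The same
background is used in the long-term evolutions of Ref.~\cite{Longo}. The
matter has rest-mass current $J^\mu=\rho u^\mu$ and energy-momentum tensor
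$T^{\mu\nu}=(e+p)u^\mu u^\nu+pg^{\mu\nu}$, with $h=(e+p)/\rho$. They obey
\begin{equation}
\nabla_\mu J^\mu=0\,,\qquad
\nabla_\mu T^{\mu\nu}=-\Psi u^\nu\,,\qquad \Psi\ge0\,,
\label{eq:hydro}
\end{equation}
where $\Psi$ is an arbitrary rate of radiative cooling. We use these
equations only in integral form, so shocks and thin shells are allowed. The
flow need not have any symmetry.

Our only assumption on the equation of state (EOS) is
\begin{equation}
0\le p\le e-\rho\,.
\label{eq:eos}
\end{equation}
We define $\rho$ with the lowest mass per baryon that the matter can reach.
The energy stored in the nuclei is then part of $e-\rho$, and its release,
at any place and at any rate, is already included in Eq.~\eqref{eq:hydro}.
Condition \eqref{eq:eos} holds for any mixture of ideal gases and radiation,
degenerate or not.

We need two consequences of \eqref{eq:eos}. First, $T^{\mu\nu}$ is positive
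semidefinite,
\begin{equation}
T^{\mu\nu}a_\mu a_\nu\ge0\qquad\text{for every }a_\mu\,,
\label{eq:psd}
\end{equation}
since it is the sum of $eu^\mu u^\nu$ and of $p$ times the projector
orthogonal to $u$. Second, every future-directed causal vector $X$, with
norm $|X|:=(-X\cdot X)^{1/2}$, satisfies
\begin{equation}
-T^{t\nu}X_\nu\ge(-u\cdot X)J^t\ge|X|J^t\,.
\label{eq:dom}
\end{equation}
To see this, let $N=K/\sqrt f$ and let $\perp$ denote the projection
orthogonal to $u$. Since $|N_\perp\cdot X_\perp|\le(u\cdot N)(u\cdot X)$,
\begin{align}
T^{\mu\nu}N_\mu X_\nu&=e(u\cdot N)(u\cdot X)+p\,N_\perp\cdot X_\perp
\nonumber\\
&\ge(e-p)(u\cdot N)(u\cdot X)\,.
\end{align}
Using $e-p\ge\rho$, $N_\mu=-\sqrt f\,\delta^t_\mu$ and $-u\cdot X\ge|X|$
gives \eqref{eq:dom}. These inequalities are additive, so our bounds also
hold for several interpenetrating streams.

\subsection{Reference flow}
\label{sec:reference}

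We compare the matter with a smooth family of outgoing radial geodesics
$\gamma_E$, labelled by their specific energy $E\ge1$. Each $\gamma_E$
describes a sphere that tends to the Lorentz factor $E$, and $\gamma_1$ is
marginally bound. In $(t,r)$ components, the four-velocity and the outward
unit normal are
\begin{equation}
U=(E/f,\,V)\,,\quad n=(V/f,\,E)\,,\quad V:=\sqrt{E^2-f}\,,
\end{equation}
so that $K=EU-Vn$. The radial expansion $\theta$ is defined by
$\nabla_nU=\theta n$. With $\Omega_{\mu\nu}$ the projector on the spheres,
\begin{equation}
\nabla_\mu U_\nu=\theta\,n_\mu n_\nu+(V/r)\,\Omega_{\mu\nu}\,.
\label{eq:gradU}
\end{equation}
The geodesic and geodesic-deviation equations read
\begin{equation}
\dot r=V\,,\qquad\dot V=-\frac{M}{r^2}\,,\qquad
\dot\theta=\frac{2M}{r^3}-\theta^2\,,
\label{eq:geo}
\end{equation}
where a dot is a derivative with respect to the proper time $\tau$. The
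$(U,n)$ component of Killing's equation gives
\begin{equation}
\nabla_\mu E=\left(V\theta+M/r^2\right)n_\mu\,.
\label{eq:gradE}
\end{equation}

The geodesics start on the surface $S$ where the data are known. This is
either a \emph{snapshot}, $t=t_1$ with $r\ge r_d$, or the \emph{detector
record}, $r=r_d$ with $t\le t_1$. In both cases $\gamma_1$ starts at
$(t_1,r_d)$. We require $\theta>0$ on $S$. By \eqref{eq:geo}, $\theta$ then
stays positive and finite, so the geodesics never cross. They sweep out a
region $\cD$, on which $E$ is a smooth function that increases outwards. We
choose the family so that its leading edge, $E\to\infty$, lies in the vacuum
ahead of the outflow. The family is otherwise arbitrary and the matter need
not follow it; a poor fit only weakens the bounds.

The effect of gravity on the bounds is controlled by
\begin{equation}
\omega:=\frac{2M}{r}+\frac{MV}{r^2\theta}\,.
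\end{equation}
Differentiating with \eqref{eq:geo} gives
\begin{equation}
\dot\omega=-\frac{MV}{r^2}-\frac{M^2}{r^4\theta}-\frac{2MV^2}{r^3\theta}
-\frac{2M^2V}{r^5\theta^2}<0\,.
\end{equation}
Hence, with $\lambda^2:=\sup_S\omega$,
\begin{equation}
2M/r\le\omega\le\lambda^2\qquad\text{throughout }\cD\,.
\label{eq:lambda}
\end{equation}
We require $\lambda<1$, and relabel the geodesics by a rapidity $\eta$,
\begin{equation}
E=\sqrt{1-\lambda^2}\,\cosh\eta\,,\qquad
\eta\ge\eta_e:=\tanh^{-1}\lambda\,.
\label{eq:eta}
\end{equation}
The constant $\lambda$ acts as an effective escape speed.

A convenient choice is a \emph{fan}, that is, all the geodesics leaving one
event inside the detector. Equation~\eqref{eq:geo} implies
\begin{equation}
\frac{d}{d\tau}\Big(\theta-\frac Vr\Big)=\frac{3M}{r^3}
-\Big(\theta-\frac Vr\Big)\Big(\theta+\frac Vr\Big)\,,
\end{equation}
and $\theta\to+\infty$ at the vertex. A fan therefore has $\theta>V/r$ and
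$\lambda^2\le3M/r_d$. As the vertex approaches the detector,
$\lambda^2\to2M/r_d$, and $\eta$ becomes the rapidity measured there by a
static observer.

\subsection{Monotone currents}

Given a positive weight $A(E)$, we define the vector field
\begin{equation}
W:=A'K+(A-EA')U=AU-A'Vn\,,
\label{eq:W}
\end{equation}
where a prime denotes $d/dE$. We call the weight \emph{admissible} if, as a
function of $\eta$,
\begin{equation}
A_{\eta\eta}\le A\,,\quad A_\eta\le A\tanh\eta\,,\quad
A^2-A_\eta^2\ge1\,,
\label{eq:adm}
\end{equation}
and if $A_\eta\le0$ at $\eta=\eta_e$. For every admissible weight, $W$ is
future directed and
\begin{equation}
|W|\ge1\,,\qquad\nabla_\mu\left(-T^{\mu\nu}W_\nu\right)\le0
\qquad\text{in }\cD\,.
\label{eq:mono}
\end{equation}

To prove this, note that \eqref{eq:eta} gives
$(dE/d\eta)^2=E^2-1+\lambda^2$ and $d^2E/d\eta^2=E$, so that
\begin{align}
EA'&=A_\eta\coth\eta\,,\\
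(E^2-1+\lambda^2)A''&=A_{\eta\eta}-EA'\,.
\label{eq:App}
\end{align}
By \eqref{eq:lambda}, $V^2\le E^2-1+\lambda^2$. Therefore
$|W|^2=A^2-A'^2V^2\ge A^2-A_\eta^2\ge1$, and $-U\cdot W=A>0$.

Next, Killing's equation together with \eqref{eq:gradU} and
\eqref{eq:gradE} yields
\begin{align}
\nabla_{(\mu}W_{\nu)}={}&\theta\left[A-EA'-(E^2-1+\omega)A''\right]
n_\mu n_\nu\nonumber\\
&+(A-EA')\,(V/r)\,\Omega_{\mu\nu}\,.
\label{eq:gradW}
\end{align}
The second condition in \eqref{eq:adm} says that $A-EA'\ge0$, so the angular
term is non-negative. The square bracket is then also non-negative wherever
$A''\le0$. Where $A''>0$, Eqs.~\eqref{eq:lambda} and \eqref{eq:App} show
that it is at least $A-A_{\eta\eta}\ge0$. Finally,
\begin{equation}
\nabla_\mu\left(-T^{\mu\nu}W_\nu\right)
=\Psi\,u\cdot W-T^{\mu\nu}\nabla_{(\mu}W_{\nu)}\,.
\end{equation}
The first term is non-positive because $W$ is future directed, and the
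second because of \eqref{eq:psd} and \eqref{eq:gradW}. This proves
\eqref{eq:mono}.

\subsection{Outflow diagnostics}

Let $m(t)$ and $\cE(t)$ be the fluxes of $J^\mu$ and $-T^{\mu\nu}W_\nu$
through the part of the slice $t\ge t_1$ that lies in $\cD$. Let $m_S$ and
$\cE_S$ be the same fluxes through $S$. For a detector record,
\begin{align}
m_S&=\int\rho u^r\,r_d^2\,d\Omega\,dt\,,\\
\cE_S&=\int\left[\rho hu^r(-u\cdot W)-pW^r\right]r_d^2\,d\Omega\,dt\,.
\label{eq:ES}
\end{align}
These integrals run over all the matter, with no criterion applied.

Matter can also cross the inner boundary $\gamma_1$. We measure this by
\begin{align}
Q(t)&:=\int_{\gamma_1}\left(-T^{\mu\nu}U_\nu-J^\mu\right)n_\mu\,
r^2d\Omega\,d\tau\nonumber\\
&\phantom{:}=\int_{\gamma_1}\rho\,(-h\,u\cdot U-1)\,(u\cdot n)\,
r^2d\Omega\,d\tau\,,
\label{eq:Q}
\end{align}
with the integral taken from $t_1$ to $t$. Since $-h\,u\cdot U\ge1$, matter
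that drops behind $\gamma_1$ contributes negatively. Thus $Q\le0$ unless
something overtakes the marginally bound sphere.

Let $A_e$ be the value of $A$ on $\gamma_1$. By \eqref{eq:W}, the flux
density of $-T^{\mu\nu}W_\nu-A_eJ^\mu$ into $\cD$ across $\gamma_1$ is
\begin{equation}
A_e\left(-T^{\mu\nu}U_\nu-J^\mu\right)n_\mu+A'V\,T^{\mu\nu}n_\mu n_\nu\,.
\end{equation}
The last term, which contains the push of the pressure from behind, is
non-positive because $A'\le0$ there. Integrating \eqref{eq:mono} over $\cD$
up to the time $t$ therefore gives
\begin{equation}
\cE(t)-A_e\,m(t)\le\cE_S-A_e\,m_S+A_e\,Q(t)\,.
\label{eq:master}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Mass ejection}

Fix a terminal Lorentz factor $E_0\ge1$, with rapidity label $\eta_0$, and
let $m_>(t)$ be the rest mass outside $\gamma_{E_0}$. For $E_0=1$ this is
$m(t)$. Since $\gamma_1$ recedes to infinity, a lower bound on $m(t)$ at all
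times is a lower bound on the escaping mass. For $E_0>1$, and once the
expansion is homologous, $m_>$ is the mass with Lorentz factor above $E_0$.

For $\delta>0$ we introduce the weights
\begin{equation}
A_\pm:=\cosh\big(\min\{\delta,\,\max[0,\,\delta\pm(\eta-\eta_0)]\}\big)\,,
\label{eq:weights}
\end{equation}
and denote by $\cE_S^\pm$ the corresponding fluxes through $S$. The weight
$A_-$ falls from $\cosh\delta$ to $1$ on $[\eta_0,\eta_0+\delta]$, while
$A_+$ rises from $1$ to $\cosh\delta$ on $[\eta_0-\delta,\eta_0]$.

Our main result is that every flow obeying \eqref{eq:hydro} and
\eqref{eq:eos} satisfies, at all times $t\ge t_1$,
\begin{align}
m_>(t)&\ge m_S-\frac{\cE_S^--m_S+Q(t)\cosh\delta}{\cosh\delta-1}\,,
\label{eq:lower}\\
m_>(t)&\le\frac{\cE_S^+-m_S+Q(t)}{\cosh\delta-1}\,.
\label{eq:upper}
\end{align}
The first inequality holds for every $\delta>0$, and the second for every
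$0<\delta\le\eta_0-\eta_e$.

We first check that the weights are admissible. On the constant pieces,
\eqref{eq:adm} is immediate. On the remaining piece, $A_{\eta\eta}=A$ and
$A^2-A_\eta^2=1$. There $A_\eta\le0$ for $A_-$, and
$A_\eta/A=\tanh(\eta-\eta_0+\delta)\le\tanh\eta$ for $A_+$. Both weights
have $A_\eta\le0$ at $\eta_e$. The slope is discontinuous only at $\eta_0$,
where it jumps downwards, as $A_{\eta\eta}\le A$ allows.\footnote{To remove
the kink, average $A(\eta-x)$ over small $x>0$ with a smooth positive
kernel. The conditions \eqref{eq:adm} are convex and hold for each shifted
weight, so they hold for the average. The bounds follow as the width of the
kernel tends to zero, provided that no thin shell lies exactly on
$\gamma_{E_0}$.}

Now take $A=A_-$, for which $A_e=\cosh\delta$. Inside $\gamma_{E_0}$ we have
$|W|=\cosh\delta$, and outside it $|W|\ge1$. Equation~\eqref{eq:dom} then
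gives $\cE\ge(m-m_>)\cosh\delta+m_>$, that is,
\begin{equation}
\cE-m\cosh\delta\ge-(\cosh\delta-1)\,m_>\,.
\label{eq:step}
\end{equation}
Inserting this in \eqref{eq:master} proves \eqref{eq:lower}. For $A=A_+$ we
have $A_e=1$, and $|W|=\cosh\delta$ outside $\gamma_{E_0}$. Hence
$\cE-m\ge(\cosh\delta-1)m_>$, and \eqref{eq:master} proves
\eqref{eq:upper}.

The bounds are free to be optimised over $\delta$ and over the reference
flow. If the matter is cold and follows the reference flow, then
$\cE_S^\pm=\int A_\pm\,dm$ and $Q=0$, and both bounds tend to the geodesic
estimate as $\delta\to0$. In general, heat, nuclear energy, transverse
motion and converging streams all add to $\cE_S^\pm$. This is how collisions
between the bursts of an eccentric binary are accounted for.

\subsection{Fallback and late outflows}

The term $Q$ is evaluated outside the simulation domain. It can be positive
even if the remnant is inactive, because collisions in the returning matter
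may drive a new outflow. We can eliminate it in favour of the later flux
through the detector,
\begin{equation}
B(t):=\int_{t_1}^{t}\!\oint\rho u^r\left(-hu_t-\sqrt{f_d}\right)
r_d^2\,d\Omega\,dt'\,.
\end{equation}
Since $-hu_t\ge\sqrt{f_d}$ on the detector, $B\le0$ if matter only falls
inwards after $t_1$. Without any assumption on the fallback, we find that
\begin{equation}
\big(\sqrt{f_d}\cosh\delta-1\big)\big[m_S-m(t)\big]
\le\cE_S^--m_S+B(t)\cosh\delta\,,
\label{eq:detector}
\end{equation}
where $\cE_S^-$ is computed with $E_0=1$. For $\cosh\delta>1/\sqrt{f_d}$
this bounds the escaping mass from below. If $S$ is a detector record, only
quantities measured at $r_d$ appear.

To prove \eqref{eq:detector}, consider the current
$G^\mu:=-T^{\mu\nu}K_\nu-\sqrt{f_d}\,J^\mu$ in the region between the
detector and $\gamma_1$, which has zero width at $t=t_1$. Its divergence is
$\Psi\,u\cdot K\le0$. Its density $G^t$ is non-negative by \eqref{eq:dom},
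since $|K|\ge\sqrt{f_d}$. Its outward flux across $\gamma_1$ therefore
cannot exceed $B$. On $\gamma_1$ we have $K=U-Vn$, and so
\begin{align}
G\cdot n={}&\left(-T^{\mu\nu}U_\nu-J^\mu\right)n_\mu
+V\,T^{\mu\nu}n_\mu n_\nu\nonumber\\
&+\big(1-\sqrt{f_d}\big)J\cdot n\,.
\end{align}
The middle term is non-negative, and the integral of $J\cdot n$ is
$m(t)-m_S$. Hence
\begin{equation}
Q\le B+\big(1-\sqrt{f_d}\big)\big[m_S-m(t)\big]\,.
\label{eq:QB}
\end{equation}
Substituting in \eqref{eq:lower} with $E_0=1$ gives \eqref{eq:detector}.
Equation~\eqref{eq:QB} can be used in the same way for $E_0>1$.

\subsection{Accuracy of the ballistic estimate}

We next ask how far $m_>$ can move from its value $m_>(t_1)$ on a snapshot,
which is the prediction obtained by transporting the matter along the
reference geodesics. The non-ballistic energy of the snapshot is
\begin{equation}
\cH:=\int_S\left(-T^{t\nu}U_\nu-J^t\right)r^2d\Omega\,dr\ge0\,.
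\end{equation}
For slow flows it is the internal energy plus the kinetic energy relative to
$U$. Let $H:=\cH+\max(Q,0)$, and suppose that $dm/d\eta\le F$ on $S$. Then
\begin{equation}
\left|m_>(t)-m_>(t_1)\right|\le\left(48\,F^2H\right)^{1/3}\,,
\label{eq:cube}
\end{equation}
provided that $\delta_*:=(6H/F)^{1/3}$ exceeds neither $\ln2$ nor
$\eta_0-\eta_e$. The second restriction is not needed for the bound on the
loss of mass, which therefore applies also to $E_0=1$.

For the proof, take $\delta\le\ln2$, so that $A_\pm\le5/4$, and set
$X:=2U-W$. This vector is future directed and causal, with $|X|\le2-A\le1$.
Where $A$ is constant, $1-|X|=A-1$. In the layer where $A$ varies,
\begin{equation}
|X|^2\ge(2-A)^2-A_\eta^2=5-4A\,,
\end{equation}
and so $1-|X|\le4(A-1)$. Applying \eqref{eq:dom} to $X$ gives
\begin{equation}
-T^{t\nu}W_\nu-J^t\le2\left(-T^{t\nu}U_\nu-J^t\right)+(1-|X|)J^t\,.
\end{equation}
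We integrate this over $S$. In the layer we use
$(\cosh x-1)/(\cosh\delta-1)\le x^2/\delta^2$ for $0\le x\le\delta$, and
obtain
\begin{equation}
\cE_S^\pm-m_S\le2\cH+(\cosh\delta-1)\left(m_\pm+\tfrac43F\delta\right)\,,
\end{equation}
where $m_+:=m_>(t_1)$ and $m_-:=m_S-m_>(t_1)$. Since
$\cosh\delta-1\ge\delta^2/2$, the bounds \eqref{eq:lower} and
\eqref{eq:upper} become
\begin{equation}
\left|m_>(t)-m_>(t_1)\right|\le\tfrac43F\delta+4H/\delta^2\,.
\end{equation}
The choice $\delta=\delta_*$ gives \eqref{eq:cube}.

Appendix~\ref{sec:appendix} exhibits flows whose error is
$(3F^2\cH/2)^{1/3}$ to leading order. The exponent $1/3$ is thus optimal,
and the constant in \eqref{eq:cube} is within a factor $3.2$ of the best
one. For the mass lost in those flows, the geodesic and Bernoulli criteria
give the same prediction. Their agreement is therefore not, by itself, an
error estimate.

\subsection{Escape fraction of a single burst}

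Consider a thin shell that crosses the detector at $t_1$, with arbitrary
angular structure. Sum over the shell the time and radial components of the
four-momentum in the static frame, and write the result as
\begin{equation}
\mu\,m_S\,\big(\cosh(\eta_e+\Delta),\ \sinh(\eta_e+\Delta)\big)\,,
\end{equation}
with $\tanh\eta_e=\sqrt{2M/r_d}$. Here $\Delta>0$ is the rapidity in excess
of escape. The quantity $\varepsilon:=\mu-1\ge0$ collects the thermal and
nuclear energy, the transverse motion and the spread in radial velocity.

We use a fan whose vertex tends to the shell, together with the weight
$A=\cosh(\eta_e+\delta-\eta)$. This weight is admissible and has
$A_e=\cosh\delta$. The proofs of \eqref{eq:lower} and \eqref{eq:detector}
for $E_0=1$ used nothing else, so both apply. At the vertex, $W$ is the unit
radial vector of rapidity $\eta_e+\delta$, and therefore
$\cE_S=\mu m_S\cosh(\delta-\Delta)$.

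Let $\ell:=1-m(t)/m_S\le1$ be the fraction lost. Set $s=1$ if $Q\le0$, and
$s=\sqrt{f_d}$ if we know only that $B\le0$. In either case, for all
$\delta>0$,
\begin{equation}
(\mu\cosh\Delta-s\ell)\cosh\delta-\mu\sinh\Delta\,\sinh\delta\ge1-\ell\,.
\end{equation}
Letting $\delta\to\infty$ shows that the first coefficient is at least as
large as the second. The infimum of the left-hand side is then
$[(\mu\cosh\Delta-s\ell)^2-\mu^2\sinh^2\Delta]^{1/2}$. Squaring, we find
\begin{equation}
(1-s^2)\,\ell^2+2\,(s\mu\cosh\Delta-1)\,\ell\le\mu^2-1\,.
\label{eq:quadratic}
\end{equation}
In particular, if nothing overtakes the ejecta,
\begin{equation}
\frac{m(t)}{m_S}\ge1-\ell_*\,,\qquad
\ell_*:=\frac{\mu^2-1}{2(\mu\cosh\Delta-1)}\,.
\label{eq:shell}
\end{equation}
For slow shells the right-hand side is $\Delta^2/(\Delta^2+2\varepsilon)$,
which has the form of Cantelli's inequality. Under our assumptions, the
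bound \eqref{eq:shell} cannot be improved for any $M$, $r_d$, $\Delta$ and
$\mu$ with $\ell_*<1$ (see Appendix~\ref{sec:appendix}).

\subsection{Additional forces}

The self-gravity of the ejecta and the non-spherical field of the remnant
act, to leading order, as an extra force. Let us add a term $\rho a^\nu$ to
the right-hand side of the second equation in \eqref{eq:hydro}, with
$a\cdot u=0$ and $(a\cdot a)^{1/2}\le g(t)$. Suppose that $S$ is a snapshot
and that nothing overtakes $\gamma_1$, so that $m\le m_S$. With $A=A_-$,
define $\zeta\ge0$ by
\begin{align}
\cL&:=\cE-m\cosh\delta+(\cosh\delta-1)m_S\nonumber\\
&\phantom{:}=m_S(\cosh\zeta-1)\,.
\end{align}
Then
\begin{equation}
\frac{m_>(t)}{m_S}\ge1-
\frac{\cosh\left[\zeta(t_1)+\int_{t_1}^tg\,dt'\right]-1}{\cosh\delta-1}\,.
\label{eq:force}
\end{equation}

Indeed, with $w:=-u\cdot W$, Eq.~\eqref{eq:dom} gives
$\cL\ge\cE-m\ge\int(w-1)\,dm$. The force adds $-\rho\,a\cdot W$ to the
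divergence in \eqref{eq:mono}, and this is at most $J^tg\sqrt{w^2-1}$. By
the Cauchy--Schwarz inequality,
\begin{equation}
d\cL/dt\le g\sqrt{\cL(\cL+2m_S)}\,,
\end{equation}
that is, $d\zeta/dt\le g$. Equation~\eqref{eq:step} then yields
\eqref{eq:force}.

As an order-of-magnitude estimate, a smooth outflow has $g\sim m_S/r^2$. For
$m_S=0.08\,\Msun$, $r_d=200\,\Msun$ and a terminal speed of $0.15$, this
gives $\int g\,dt\sim3\times10^{-3}$. The relevant values of $\delta$ are of
order $0.2$ or larger, so the correction is small unless the ejecta fragment
into dense clumps.

\subsection{Eccentric binaries}

\begin{table*}[t]
\begin{tabular}{l|c|c|c|cc|cc|c}
 & & & & \multicolumn{2}{c|}{$Q\le0$} & \multicolumn{2}{c|}{$B\le0$} & \\
Model & $M_{\rm ej}$ & $\langle v_{\rm ej}\rangle$ & $\Delta$ &
$5\,{\rm MeV}$ & $10\,{\rm MeV}$ & $5\,{\rm MeV}$ & $10\,{\rm MeV}$ &
quasi-circular\\
\hline\hline
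\texttt{LS220-RP11.250}   & 5.7  & 0.22 & 0.058 & 1.3 & 0.75 & 0.44 & 0.31 & 0.82\\
\texttt{LS220-RP13.000}   & 55.4 & 0.23 & 0.068 & 17  & 9.7  & 6.1  & 4.5  & 0.82\\
\texttt{DD2-RP13.000}     & 40.2 & 0.26 & 0.100 & 19  & 13   & 9.4  & 7.1  & 0.58\\
\texttt{DD2-RP14.000}     & 46.1 & 0.21 & 0.047 & 7.9 & 4.2  & 2.2  & 1.5  & 0.58\\
\texttt{DD2-RP14.000-q09} & 79.9 & 0.22 & 0.062 & 21  & 12   & 7.4  & 5.3  & 0.46\\
\hline
\end{tabular}
\caption{Minimum escaping mass from Eq.~\eqref{eq:quadratic} for thin shells
with the mass $M_{\rm ej}$ and mean speed $\langle v_{\rm ej}\rangle$
reported in Ref.~\cite{Papenfort}, for two values of the energy per baryon
$\varepsilon\times931\,{\rm MeV}$. Masses are in units of $10^{-3}\,\Msun$.
We use $r_d=200\,\Msun$ and $M=2.70\,\Msun$ ($2.57\,\Msun$ in the last row).
The last column is the geodesic-criterion mass of the corresponding
quasi-circular binary \cite{Bovard}.}
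\label{tab:bounds}
\end{table*}

The integrals \eqref{eq:ES} are not among the published data of
Ref.~\cite{Papenfort}, so we can only illustrate the size of the bounds. We
replace each outflow with one thin shell that has the tabulated mass and
moves radially at the tabulated mean speed, and we omit the matter
classified as bound. The r-process releases about $7\,{\rm MeV}$ per baryon,
of which about $3\,{\rm MeV}$ stays in the ejecta \cite{Foucart21}. We
therefore consider total energies of $10\,{\rm MeV}$ and $5\,{\rm MeV}$ per
baryon. These count all of the nuclear energy or only the retained part, and
leave $2-3\,{\rm MeV}$ for heat and disordered motion.

Table~\ref{tab:bounds} shows five models, which include the smallest and
largest ejecta masses and the smallest and largest mean speeds of
Ref.~\cite{Papenfort}. With $10\,{\rm MeV}$ and $Q\le0$, the minimum
escaping mass of the four massive outflows exceeds the quasi-circular
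estimate by factors of $7-26$. If the returning matter is also allowed to
use its energy in the least favourable way, the factors are about $3-12$. In
this idealisation the excess of eccentric over quasi-circular ejecta
therefore does not rely on ballistic motion beyond the detector. For the
lightest outflow the bounds are inconclusive. We note that the
quasi-circular values are themselves estimates, which the Bernoulli
criterion would raise by the factors quoted in Sec.~\ref{sec:intro}.

These minima lie well below $M_{\rm ej}$, mainly because they allow all the
energy to be released at the detector, where $\Delta$ is small. They are
worst cases, and we expect actual outflows to lose much less.

\section{Conclusions}
\label{sec:conclusions}

The large ejecta masses of eccentric binary neutron-star mergers have so far
been extrapolated to infinity by criteria that assign a fate to each fluid
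element. We have shown that the usual criteria are not bounds, and we have
derived inequalities that are. Equations~\eqref{eq:lower} and
\eqref{eq:upper} enclose the terminal velocity distribution, and
Eq.~\eqref{eq:detector} bounds the escaping mass using detector fluxes
alone. They allow for shocks between successive bursts, for any history of
nuclear heating and radiative cooling, and for any EOS satisfying
\eqref{eq:eos}. The escape fraction \eqref{eq:shell} and the exponent in
\eqref{eq:cube} are optimal in this class. Nothing in the derivation is
specific to eccentric orbits, so the bounds apply also to quasi-circular and
black hole--neutron star mergers.

Several limitations remain. The proofs assume a Schwarzschild exterior, with
departures from it covered only through Eq.~\eqref{eq:force}, and they
exclude magnetic tension and neutrino absorption beyond the detector. The
upper bound applies to the mass above a nonzero terminal speed, and not to
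the total. We have not recomputed any merger or nucleosynthetic yield, and
Table~\ref{tab:bounds} rests on an idealised outflow. Certified values for
an actual simulation require the fluxes \eqref{eq:ES}, whose evaluation
needs no further evolution of the ejecta. Weights that depend on time could
exploit the delay with which the r-process releases its energy, and would be
the natural way to tighten the bounds.

\appendix

\section{On the optimality of the bounds and the failure of local criteria}
\label{sec:appendix}

The following examples consist of pressureless spherical shells that split
or merge while conserving rest mass and four-momentum. They are solutions of
\eqref{eq:hydro} in integral form and satisfy \eqref{eq:eos}. They serve to
delimit what follows from our assumptions, and are not meant as models of
typical ejecta.

\emph{A warm shell.} Take a shell with $\mu>1$, $\Delta\neq0$ and
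$\ell_*<1$. In the frame of $\gamma_1$, its four-momentum per unit rest mass
is
\begin{equation}
\mu(\cosh\Delta,\sinh\Delta)=\ell_*(1,0)
+(\mu\cosh\Delta-\ell_*,\,\mu\sinh\Delta)\,.
\end{equation}
By the definition of $\ell_*$, the last vector is future directed and has
norm $1-\ell_*$. The shell can therefore split into two cold shells with
rest-mass fractions $\ell_*$ and $1-\ell_*$, the first of which is
marginally bound. Both then move on geodesics. The fractions depend
continuously on the velocity chosen for the first shell.

For $\Delta>0$, we choose this velocity just below escape. The first shell
falls back, $Q=0$, and the escaping fraction is arbitrarily close to
$1-\ell_*$. This proves that \eqref{eq:shell} is optimal. The geodesic and
Bernoulli criteria both count the whole original shell as unbound, so
neither is a lower bound.

For $\Delta<0$, we choose the velocity just above escape, and a fraction
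arbitrarily close to $\ell_*>0$ escapes. If $\mu-1$ is small enough, both
criteria count the original shell as bound, so neither is an upper bound.

\emph{Two cold shells.} Let a first passage eject a bound shell of rest mass
$m_a$ and specific energy $E_a<1$. Let a later burst, with mass $m_b$ and
energy $E_b>1$, catch up with it outside the detector. Suppose that the two
merge and radiate the heat produced. Conservation of the Killing energy in
the collision shows that the merged shell has
\begin{equation}
-u_t\le\frac{m_aE_a+m_bE_b}{m_a+m_b}\,,
\end{equation}
and the cooling term in \eqref{eq:hydro} does not change $u_t$. If
$m_a(1-E_a)>m_b(E_b-1)$, nothing escapes, although both criteria report a
mass $m_b$.

\emph{A warm layer.} Finally, take a snapshot arbitrarily close to the
vertex of a fan, with matter that moves with $U$ and has $dm/d\eta=F$. Give
the element at $\eta_0+x$, for $0<x<\delta$, just enough internal energy to
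split into two cold streams, one with rapidity just below $\eta_0$ and one
with rapidity $\eta_0+\delta$. Leave the rest of the matter cold, and let
the streams pass through each other. Momentum balance fixes the slow
fraction $\ell$ through $\ell\sinh x=(1-\ell)\sinh(\delta-x)$, and energy
balance gives $\mu=\ell\cosh x+(1-\ell)\cosh(\delta-x)$. To leading order in
$\delta$,
\begin{equation}
\ell=1-x/\delta\,,\qquad\mu-1=x(\delta-x)/2\,.
\end{equation}
Integrating over $x$, we find $\cH=F\delta^3/12$, while the mass outside
$\gamma_{E_0}$ decreases by
\begin{equation}
F\delta/2=\left(3F^2\cH/2\right)^{1/3}\,.
\end{equation}
Since $Q\le0$, the exponent in \eqref{eq:cube} cannot be increased. Both
local criteria assign a terminal Lorentz factor above $E_0$ to the entire
layer, half of which ends up below it.

\end{document}
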